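\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\Q{\mathbf{Q}}
\def\be{\mathbf{e}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\def\Leb{\operatorname{Leb}}

\begin{document}
\title[Branching killed Brownian motion without $L\log L$]{Survival of branching killed Brownian motion with drift without the $L\log L$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a subcritical branching Brownian motion with drift $-\rho$, killed at the origin, with no moment assumption on the offspring number $L$ beyond its mean. For $\rho\le0$ we find an exact equivalent of the survival probability for every offspring law. For $\rho>0$ we show that the survival probability is asymptotic to a constant times $t^{-3/2}$ times that of a non-spatial process if and only if $\E[L\sqrt{\log^+L}]<\infty$. For every law, we express the logarithm of the correction factor, to leading order, through a Brownian excursion. This factor can be stretched exponential, with a constant given by the first zero of the Airy function. These results for $\rho>0$ also cover supercritical offspring laws with subcritical drift. We also prove the Yaglom theorem and a tail estimate for the all time maximum for every subcritical offspring law.
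\end{abstract}
\maketitle

\section{Introduction}

Fix $\beta>0$, $\rho\in\R$ and a random variable $L$ with values in $\{0,1,\dots\}$. Write $p_j=\P(L=j)$, let $f$ be the generating function of $L$, and assume $m:=\E L\in(0,\infty)$. Consider particles that perform independent Brownian motions with drift $-\rho$, each being replaced at rate $\beta$ by an independent number of children distributed as $L$. Let $\P_x$ be the law of the system started from one particle at $x$, let $\zeta$ be its extinction time, and let $M$ be the highest position ever reached.

Removing each particle when it hits $0$ gives the \emph{branching killed Brownian motion}. For this process, $\widetilde Z_t$ is the point measure of the positions at time $t$ and $\widetilde M_t$ is its largest atom. We write $\widetilde M=\sup_t\widetilde M_t$, and $\widetilde\zeta$ for the extinction time. Our main object is
\[
u(x,t):=\P_x(\widetilde\zeta>t),\qquad x>0,\ t\ge0 .
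\]
Put $\alpha:=\beta(1-m)$ and
\[
\Phi(v):=\beta\big(f(1-v)-(1-v)\big)=:(\alpha+\varphi(v))v,\qquad v\in[0,1],
\]
with $\varphi(0)=0$. The function $g(t):=\P_0(\zeta>t)$ solves $g'=-\Phi(g)$, $g(0)=1$. When $m<1$, the limit of $e^{\alpha t}g(t)$ is positive exactly when
\begin{equation}\label{LlogL}
\E[L\log^+L]<\infty,
\end{equation}
see \cite{AH}. The Yaglom limit of a subcritical Galton--Watson process, however, exists without \eqref{LlogL} \cite{HSV}.

The killed process was studied by Kesten \cite{Kesten} for $m>1$. For binary branching and $\rho>\sqrt{2\beta}$, Harris and Harris \cite{HH} proved that $u(x,t)\sim Cxe^{\rho x}t^{-3/2}e^{-(\rho^2/2-\beta)t}$. In the same setting, Berestycki, Liu, Mallein and Schweinsberg \cite{BLMS} constructed the Yaglom limit.

For $m<1$, Hou, Ren, Song and Zhu \cite[Theorem 1.1]{HRSZ} proved under \eqref{LlogL} that $u(x,t)$ is asymptotic to a positive multiple of $\E_x\widetilde Z_t((0,\infty))$. Thus it has order $e^{-\alpha t}$, $t^{-1/2}e^{-\alpha t}$ or $t^{-3/2}e^{-(\alpha+\rho^2/2)t}$, according as $\rho<0$, $\rho=0$ or $\rho>0$. They also obtained the tails of $\widetilde M$ and $\widetilde M_t$ and a Yaglom theorem. Ren, Song and Zhu \cite{RSZ} extended this work to L\'evy motions, and Hou and Zhang \cite{HZ} treated the maximum of branching random walks. Both papers assume \eqref{LlogL}.

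In this paper we remove \eqref{LlogL}. One might expect that it is enough to replace $e^{-\alpha t}$ by the survival probability of a non-spatial process. This turns out to be always right for $\rho<0$, and wrong in general for $\rho=0$ and for $\rho>0$.

For $t>0$ let $\theta_t$ be the solution on $[0,t]$ of
\begin{equation}\label{theta}
\theta_t'(s)=\Phi(\theta_t(s))+\frac{\theta_t(s)}{2(1+s)},\qquad\theta_t(t)=1,
\end{equation}
and set $G(t):=\theta_t(0)$. This is the probability that the non-spatial process survives until time $t$ when each particle is also killed at rate $1/(2(1+s))$ at time $s$. Our first result settles the case $\rho\le0$.

\begin{theorem}\label{thm1}
Suppose that $m<1$ and $x>0$, and let $t\to\infty$.
\begin{enumerate}[(i)]
\item If $\rho=0$, then $u(x,t)\sim\sqrt{2/\pi}\,x\,G(t)$.
\item If $\rho<0$, then $u(x,t)\sim(1-e^{2\rho x})g(t)$.
\item If $\E[L\log\log(L+3)]<\infty$, then $G(t)\sim g(t)/\sqrt t$. On the other hand, if $\limsup_j jp_j\log\log j=\infty$, then $\limsup_t\sqrt t\,G(t)/g(t)=\infty$.
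\end{enumerate}
\end{theorem}

\begin{remark}
The last condition holds for suitable subcritical laws with lacunary support. So, at $\rho=0$, the asymptotic independence of branching and motion noted in \cite[Remark 1]{HRSZ} can fail.
\end{remark}

For $\rho>0$ we need only that $\lambda:=\alpha+\rho^2/2$ is positive, which allows $m\ge1$. Let $h$ solve
\[
h'=-(\lambda+\varphi(h))h,\qquad h(0)=1 .
\]
It is the survival probability of the non-spatial process with extra killing at rate $\rho^2/2$. Let $\mu$ be the finite measure on $[0,\infty)$ with $\mu([a,\infty))=\varphi(h(a))$. For a Brownian excursion $(\be_a)_{0\le a\le t}$ of length $t$, define
\begin{equation}\label{defD}
J:=\frac\rho\lambda\int_0^t\be_a\,\mu(\d a),\qquad D(t):=\frac32\log t-\log\bE e^{-J}.
\end{equation}

\begin{theorem}\label{thm2}
Suppose that $\rho>0$ and $\lambda>0$. Put $\Theta(t):=e^{-\rho}u(1,t)$ and let $t\to\infty$.
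\begin{enumerate}[(i)]
\item For all $x>0$ and $s\ge0$, $u(x,t+s)\sim xe^{\rho x-\lambda s}\Theta(t)$.
\item If
\begin{equation}\label{half}
\E\big[L\sqrt{\log^+L}\,\big]<\infty,
\end{equation}
then $t^{3/2}\Theta(t)/h(t)$ converges to a constant in $(0,\infty)$. If \eqref{half} fails, then $\liminf_t t^{3/2}\Theta(t)/h(t)=0$.
\item For every offspring law, $\Theta(t)=h(t)\exp\{-(1+o(1))D(t)\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{airy}
Suppose that $\rho>0$, $\lambda>0$ and $\P(L>j)\sim c_0j^{-1}(\log j)^{-1-\gamma}$, where $c_0>0$ and $0<\gamma<1/2$. Let $a_1<0$ be the largest zero of the Airy function. Then for $x>0$,
\[
\log\frac{u(x,t)}{h(t)}\sim-\frac{3|a_1|}{2^{1/3}(1-2\gamma)}\Big(\frac{\rho\beta c_0}{\lambda^{1+\gamma}}\Big)^{2/3}t^{(1-2\gamma)/3}.
\]
\end{corollary}

\begin{corollary}\label{nec}
In the setting of either theorem, $u(x,t)/\E_x\widetilde Z_t((0,\infty))$ converges as $t\to\infty$. The limit is positive if and only if \eqref{LlogL} holds.
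\end{corollary}

\begin{remark}
When $\rho>0$ and \eqref{half} fails, we determine the logarithm of the factor $\Theta/h$ to leading order only. We do not obtain an explicit equivalent of $\Theta$ in that case.
\end{remark}

\begin{remark}
A similar passage from a logarithmic to an algebraic correction occurs for F-KPP fronts with a logarithmically singular nonlinearity; see Bouin, Henderson and Ryzhik \cite{BHR} and Bouin and Henderson \cite{BH}. The Airy zero also governs the slowdown found by Maillard and Zeitouni \cite{MZ}. We start from the Feynman--Kac formula of \cite{HRSZ}, and for $\rho>0$ we use a time-reversed Bessel bridge as in \cite{HH,BLMS}.
\end{remark}

The conditional limit theorem of \cite{HRSZ} holds for every subcritical law.

\begin{theorem}\label{thm3}
Suppose that $m<1$ and $x>0$. Under $\P_x(\cdot\,|\,\widetilde\zeta>t)$, as $t\to\infty$:
\begin{enumerate}[(i)]
\item if $\rho=0$, then $\widetilde M_t/\sqrt t$ converges in law to the Rayleigh distribution;
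\item if $\rho<0$, then $(\widetilde M_t+\rho t)/\sqrt t$ converges in law to the standard normal distribution;
\item if $\rho>0$, then $\widetilde Z_t$ converges in law to a nonzero finite point measure on $(0,\infty)$ whose law does not depend on $x$. In particular, $\widetilde M_t$ converges in law.
\end{enumerate}
\end{theorem}

Our last result concerns the all time maximum. For random walks satisfying \eqref{LlogL}, a ratio limit of this kind is in \cite{HZ}.

\begin{theorem}\label{thm4}
Suppose that $m<1$, $\rho\in\R$ and $x>0$. Put $\kappa=\sqrt{2\alpha+\rho^2}$. As $y\to\infty$,
\[
\P_x(\widetilde M>y)\sim2e^{\rho x}\sinh(\kappa x)\,\P_0(M>y).
\]
\end{theorem}

{\bf Organization of the paper:} Section \ref{S2} collects facts on Brownian motion and the F-KPP equation. Theorem \ref{thm1} is proved in Section \ref{S3}, Theorem \ref{thm2} and the corollaries in Section \ref{S4}, and Theorems \ref{thm3} and \ref{thm4} in Section \ref{S5}. The constants $c,C$ may change from line to line and never depend on $t$.

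\section{Preliminaries}\label{S2}

\subsection{Brownian motion and the Bessel process}

Under $\bP_x^{-\rho}$, $B$ is a Brownian motion with drift $-\rho$ started at $x$, and $\tau_y$ is its hitting time of $y$. We write $\bP_x=\bP_x^0$. The law $\bP^B_x$ of the 3-dimensional Bessel process has density $x^{-1}B_t1_{\{\tau_0>t\}}$ with respect to $\bP_x$ up to time $t$. Throughout, $W$ is a Brownian motion in $\R^3$ started at the origin.

Brownian motion killed at $0$ has the transition density
\begin{equation}\label{kernel}
k_t(x,y)=\sqrt{\frac2{\pi t}}\,e^{-\frac{x^2+y^2}{2t}}\sinh\frac{xy}t\le\sqrt{\frac2\pi}\,\frac{xy}{t^{3/2}}\,e^{-\frac{(x-y)^2}{2t}},
\end{equation}
and the two sides are equivalent as $t\to\infty$. Uniformly in $y>0$ and $t\ge0$,
\begin{equation}\label{bessel}
\bP_y(\tau_0>t)\asymp\frac y{\sqrt{y^2+t}},\qquad\bE^B_y[B_t^{\pm2}]\asymp(y^2+t)^{\pm1}.
\end{equation}
Also $\bP_x(\tau_0>t)\sim x\sqrt{2/(\pi t)}$, and $\bP_x^{-\rho}(\tau_0=\infty)=1-e^{2\rho x}$ for $\rho<0$. We use three further known facts.

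\smallskip
(F1) Let $\rho\le0$ and fix $r\ge0$. Under $\bP_x^{-\rho}(\cdot\,|\,\tau_0>t)$, the variable $(B_{t-r}+\rho t)/\sqrt t$ converges in law. The limit is Rayleigh if $\rho=0$ and standard normal if $\rho<0$. For $r=0$ this is \cite[Lemma 2.1]{HRSZ}, and the general case follows from the Gaussian tail of $B_t-B_{t-r}$.

(F2) The kernel $k_t$ is totally positive of order two (TP$_2$), and it remains so when a bounded potential is added \cite{KM}. A probability density that is a product of TP$_2$ kernels and functions of one variable satisfies the FKG inequality \cite{KR}: two decreasing functions are nonnegatively correlated. By discretizing time, this applies to Bessel processes and bridges, and to the measure $\Q_t$ of Section \ref{S4}.

(F3) If $b$ is a centered Gaussian process, $v$ is a deterministic path and $\Xi\ge0$ is a symmetric convex functional, then $\bE e^{-\Xi(b+v)}\le\bE e^{-\Xi(b)}$. This is Anderson's inequality \cite{And}.

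\begin{lemma}\label{occ}
Let $(X_r)$ be a nonnegative measurable process indexed by an interval, with $\bE e^{X_r}\le C_0$ for all $r$. For $\delta>0$ and $a\in\R$, put $O_a=\Leb\{r:X_r\ge\delta|r-a|\}$. Then $\bE e^{cO_a}\le C$, where $c,C>0$ depend only on $\delta$ and $C_0$.
\end{lemma}
\begin{proof}
If $O_a>n\ge2$, then the set $\{r:X_r\ge\delta|r-a|,\ |r-a|\ge n/4\}$ has measure at least $1$. Its expected measure is at most $2C_0\delta^{-1}e^{-\delta n/4}$. Markov's inequality gives an exponential tail for $O_a$.
\end{proof}

We shall integrate such variables against measures of small mass. Suppose that $V_a\ge0$, that $\sup_a\bE e^{cV_a}\le C$, and that $\mu'$ has total mass $\delta$. Jensen's inequality gives
\begin{equation}\label{jensen}
\bE\exp\Big\{\sigma\int V_a\,\mu'(\d a)\Big\}\le\sup_a\bE e^{\sigma\delta V_a}\le C^{\sigma\delta/c}\qquad\text{if }0<\sigma\delta\le c .
\end{equation}

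\subsection{The one-sided F-KPP equation}

The function $\Phi$ is convex and $C^1$, and
\[
\varphi(v)=\beta\sum_{j\ge1}\P(L>j)\big(1-(1-v)^j\big)
\]
is continuous and nondecreasing. Hence $\varphi(e^{-w})=\nu([w,\infty))$ for $w\ge0$, where
\begin{equation}\label{nu}
\nu(\d w)=\beta\sum_{j\ge1}\P(L>j)\,je^{-w}(1-e^{-w})^{j-1}\d w .
\end{equation}
Here $je^{-w}(1-e^{-w})^{j-1}$ is the density of the maximum of $j$ standard exponential variables. The moment of order $\gamma>0$ of this maximum is comparable to $\log^\gamma(j+1)$. Therefore
\begin{equation}\label{mom}
\int w^\gamma\nu(\d w)<\infty\iff\E[L(\log^+L)^\gamma]<\infty .
\end{equation}
In particular, for any $c>0$, \eqref{LlogL} is equivalent to $\int_0^\infty\varphi(e^{-cr})\d r<\infty$. Similarly, $\E[L\log\log(L+3)]<\infty$ implies $\int\log^+w\,\nu(\d w)<\infty$, and hence $\varphi(e^{-w})\log w\to0$.

For a Borel function $F:(0,\infty)\to[0,1]$ let
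\[
u_F(x,t)=1-\E_x\prod_{y\in\widetilde Z_t}(1-F(y)),
\]
so that $u=u_1$. Conditioning on the first branching time shows that $u_F$ is the mild solution of
\[
\partial_tu_F=\tfrac12\partial_x^2u_F-\rho\,\partial_xu_F-\Phi(u_F),\qquad u_F(\cdot,0)=F,\quad u_F(0,\cdot)=0;
\]
see \cite[Section 2.2]{HRSZ}. This requires only $m<\infty$. The function $u_F$ is continuous for $t>0$, and $u$ is positive and continuous on $(0,\infty)\times[0,\infty)$. For $0\le s\le t$, the Feynman--Kac formula reads
\begin{equation}\label{FK}
u(x,t)=e^{-\alpha s}\bE_x^{-\rho}\Big[u(B_s,t-s)e^{-\int_0^s\varphi(u(B_r,t-r))\d r};\ \tau_0>s\Big].
\end{equation}
By translation, $u(x,t)$ increases to $g(t)$ as $x\uparrow\infty$.

For $\rho\ge0$ put $H(x,t):=e^{-\rho x}u(x,t)/x$ and $\lambda=\alpha+\rho^2/2$. Changing measure in \eqref{FK} gives
\begin{equation}\label{FKH}
H(x,t)=e^{-\lambda s}\bE_x^B\Big[H(B_s,t-s)e^{-\int_0^s\varphi(u(B_r,t-r))\d r}\Big].
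\end{equation}

\begin{lemma}\label{mono}
If $\rho\ge0$, then $H(\cdot,t)$ is nonincreasing, and it is bounded for $t>0$. If $\rho>0$ and $\lambda>0$, then $u(x,t)\le e^{\rho x}h(t)\le e^{\rho x-\lambda t}$.
\end{lemma}
\begin{proof}
Take $s=t$ in \eqref{FKH}. Since $H(y,0)=e^{-\rho y}/y$, the integrand is a decreasing functional of the path and is at most $1/B_t$. The monotone coupling of Bessel processes gives the first claim.

Next let $V(x,t)=e^{-\rho x}u(x,t)/h(t)$. Under $\bP_x$, the process
\[
V(B_s,t-s)\exp\Big\{-\int_0^s[\varphi(u(B_r,t-r))-\varphi(h(t-r))]\d r\Big\},\qquad s\le t\wedge\tau_0,
\]
is a bounded martingale. Stop it when $V(B_s,t-s)\le1$ for the first time, which happens by time $t\wedge\tau_0$. Until then $u>h$ along the path, so the exponential is at most $1$. Hence $V(x,t)\le1$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{S3}

In this section $m<1$ and $\rho\le0$. Fix $t$. Let $\theta=\theta_t$ if $\rho=0$, and let $\theta(r)=g(t-r)$ if $\rho<0$. In both cases
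\[
0<\theta(r)\le g(t-r)\le e^{-\alpha(t-r)},\qquad(\log\theta)'\ge\alpha,
\]
and $\theta(t-r)\to g(r)$ for fixed $r$ as $t\to\infty$.

Let $\bP^*_{y,s}$ be the law of $(B_r)_{s\le r\le t}$, a Brownian motion with drift $-\rho$ started from $y$ at time $s$ and conditioned to stay positive. Put
\[
\Gamma_r:=\varphi(u(B_r,t-r))-\varphi(\theta(r)),\qquad\eps_N:=\varphi(e^{-\alpha N}).
\]
The next lemma shows that $\int|\Gamma_r|\d r$ can be small even when $\int_0^\infty\varphi(g(r))\d r$ diverges.

\begin{lemma}\label{stab}
Suppose that, for all $r\in[s,t]$,
\begin{equation}\label{hyp}
\Big|\log\frac{u(B_r,t-r)}{\theta(r)}\Big|\le A+X_r,\qquad\bE^*_{y,s}e^{X_r}\le C_0,
\end{equation}
where $A\ge0$ is a constant and $X_r\ge0$. There are $N_0$ and $C$, depending only on $C_0$ and the model, such that for $N\ge N_0$,
\[
\int_s^{s\vee(t-N)}|\Gamma_r|\d r\le\frac{4A}\alpha\eps_N+K,\qquad\text{where }K\ge0\text{ and }\bE^*_{y,s}e^{2K}\le e^{C\eps_N}.
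\]
\end{lemma}
\begin{proof}
For $r\le t-N$, both $u(B_r,t-r)$ and $\theta(r)$ are at most $e^{-\alpha N}$. Thus
\[
|\Gamma_r|\le\nu\{w\ge\alpha N:|w+\log\theta(r)|\le A+X_r\}.
\]
Let $a(w)\in[s,t]$ minimize $|w+\log\theta(\cdot)|$. Then $|w+\log\theta(r)|\ge\alpha|r-a(w)|$. So a given $w$ is counted only when $|r-a(w)|\le2A/\alpha$ or $X_r\ge\alpha|r-a(w)|/2$.

By Fubini's theorem, the bound holds with $K=\int_{\alpha N}^\infty O_{a(w)}\nu(\d w)$, where $O_a$ is defined as in Lemma \ref{occ} with $\delta=\alpha/2$. The moment estimate is \eqref{jensen}.
\end{proof}

{\bf Proof of Theorem \ref{thm1}.} In Steps 1 and 2 we check \eqref{hyp} under $\bP^*_{x,0}$, with $A$ and $C_0$ independent of $t$. Step 3 deduces (i) and (ii), and Step 4 proves (iii).

{\bf Step 1: $\rho<0$.} Since $u\le g$, formula \eqref{FK} gives
\[
g(r)\ge u(y,r)\ge g(r)(1-e^{2\rho y}).
\]
Take $A=0$ and $X_r=-\log(1-e^{2\rho B_r})$, so that $e^{X_r}\le C(1+1/B_r)$. By \eqref{kernel}, the density of $B_r$ under $\bP^*_{x,0}$ is at most $Cy$ for $y\le x/2$, uniformly in $r$. Hence \eqref{hyp} holds. Moreover,
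\begin{equation}\label{repneg}
u(x,t)=g(t)\,\bP_x^{-\rho}(\tau_0>t)\,\bE^*_{x,0}e^{-\int_0^t\Gamma_r\d r}.
\end{equation}

{\bf Step 2: $\rho=0$.} Integrating \eqref{theta} gives
\begin{equation}\label{thetaint}
\theta(s)=\sqrt{\frac{1+s}{1+t}}\exp\Big\{-\int_s^t(\alpha+\varphi(\theta(r)))\d r\Big\}.
\end{equation}
So \eqref{FK} becomes
\begin{equation}\label{repzero}
\frac{u(y,t-s)}{\theta(s)}=\sqrt{\frac{1+t}{1+s}}\,\bP_y(\tau_0>t-s)\,\bE^*_{y,s}e^{-\int_s^t\Gamma_r\d r}.
\end{equation}
Define
\[
A_t:=\max_{0\le s\le t}\Big|\log\frac{u(\sqrt{1+s},t-s)}{\theta(s)}\Big|<\infty,\qquad X_r:=\Big|\log\frac{B_r}{\sqrt{1+r}}\Big| .
\]
The function $u(y,\cdot)$ increases in $y$, and $u(y,\cdot)/y$ decreases by Lemma \ref{mono}. So the first inequality in \eqref{hyp} holds with $A=A_t$.

Let $(y,s)$ be either $(\sqrt{1+s},s)$ or $(x,0)$. By \eqref{bessel}, the density of $\bP^*_{y,s}$ with respect to the Bessel law is at most $C\sqrt{1+t}/B_t$, which is bounded in $L^2$. The variables $(B_r/\sqrt{1+r})^{\pm1}$ are also bounded in $L^2$ under the Bessel law. The Cauchy--Schwarz inequality gives $\bE^*_{y,s}e^{X_r}\le C_0$, uniformly in $s\le r\le t$.

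For $y=\sqrt{1+s}$, the factor in front of the expectation in \eqref{repzero} lies between two positive constants, by \eqref{bessel}. Lemma \ref{stab} and $|\Gamma_r|\le\varphi(1)$ then yield
\[
A_t\le C+N\varphi(1)+\frac{4\eps_N}\alpha A_t .
\]
Choosing $N$ with $8\eps_N\le\alpha$ shows that $\sup_tA_t<\infty$.

{\bf Step 3.} We work under $\bP^*_{x,0}$. For fixed $r$, (F1) gives $B_{t-r}\to\infty$ in probability. Hence $u(B_{t-r},r)\to g(r)$ in probability, and so $\int_{t-N}^t|\Gamma_r|\d r\to0$ in $L^1$ for each $N$.

By Lemma \ref{stab}, the integral over $[0,t-N]$ has mean at most $C\eps_N$, and $\exp\int_0^t|\Gamma_r|\d r$ is bounded in $L^2$. Letting $t\to\infty$ and then $N\to\infty$, we get
\begin{equation}\label{L1}
\bE^*_{x,0}\Big|e^{-\int_0^t\Gamma_r\d r}-1\Big|\longrightarrow0 .
\end{equation}
Now (i) follows from \eqref{repzero} with $(y,s)=(x,0)$, and (ii) follows from \eqref{repneg}.

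{\bf Step 4.} By \eqref{thetaint},
\[
\Lambda_t:=\log\frac{\sqrt{1+t}\,G(t)}{g(t)}=\int_0^t\big[\varphi(g(t-s))-\varphi(\theta_t(s))\big]\d s,
\]
where the integrand is nonnegative. For the same reason,
\begin{equation}\label{gap}
\frac12\log\frac{1+t}{1+s}-\Lambda_t\le\log\frac{g(t-s)}{\theta_t(s)}\le\frac12\log\frac{1+t}{1+s}.
\end{equation}
Since $(\log g)'\le-\alpha$, Fubini's theorem gives, for $\delta>0$,
\[
\int_{r_0}^\infty\big[\varphi(g(r))-\varphi(e^{-\delta}g(r))\big]\d r\le\frac\delta\alpha\varphi(g(r_0)).
\]
Split the integral defining $\Lambda_t$ at $t-s=N$ and $t-s=t/2$. The upper bound in \eqref{gap} yields
\[
\Lambda_t\le o(1)+\frac{\log2}{2\alpha}\,\eps_N+\frac{\log(1+t)}{2\alpha}\,\eps_{t/2}.
\]
If $\E[L\log\log(L+3)]<\infty$, the last term tends to $0$, and so $\Lambda_t\to0$.

For the second assertion, take $j$ large and choose $t$ with $g(t)=1/j$. Then $t\asymp\log j$. Suppose that $\Lambda_t\le\frac18\log t$, and let $s\le(8\beta)^{-1}\log t$. Since $|(\log g)'|\le\beta$, we have
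\[
\log j-\tfrac18\log t\le-\log g(t-s)\le\log j .
\]
The lower bound in \eqref{gap} gives $\log(g(t-s)/\theta_t(s))\ge\frac14\log t$. So for these $s$ the integrand of $\Lambda_t$ is at least $\nu([\log j,\log j+1])$. The terms of \eqref{nu} with index in $[j/2,j)$ show that this mass is at least $cjp_j$. In every case, therefore,
\[
\Lambda_t\ge\min\{\tfrac18\log t,\ cjp_j\log\log j\},
\]
which proves (iii). \qed

\section{Proofs of Theorem \ref{thm2} and its corollaries}\label{S4}

In this section $\rho>0$, $\lambda>0$ and $0<\eps\le\frac14\min\{\lambda/\rho,\lambda,\rho\}$. Note that $\Theta(t)=H(1,t)$. We begin with a Harnack inequality.

\begin{lemma}\label{harnack}
For all large $t$, depending on $\eps$, and all $0<y'\le y\le\eps t$,
\[
H(y,t)\ge e^{-2\eps y}H(y',t).
\]
\end{lemma}
\begin{proof}
Use \eqref{FKH} with $s=y/(2\eps)\le t/2$. Both factors in the expectation are decreasing functionals of the path. By (F2) and Jensen's inequality,
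\[
H(y,t)\ge e^{-\lambda s}\bE^B_y[H(B_s,t-s)]\exp\Big\{-\int_0^s\bE_y^B\varphi(u(B_r,t-r))\d r\Big\}.
\]
We may couple so that $B_r\le y+\sup_{[0,t]}|W|$. By Lemma \ref{mono},
\[
u(B_r,t-r)\le\exp\{\rho\sup\nolimits_{[0,t]}|W|-\lambda t/4\},
\]
and this bound tends to $0$ in probability. So for large $t$ the integral is at most $2\eps^2s=\eps y$.

Since $\sinh(v)/v$ increases, the Bessel kernels satisfy
\[
\frac wy\,k_s(y,w)\ge e^{-y^2/(2s)}\frac w{y'}\,k_s(y',w).
\]
Here $y^2/(2s)=\eps y$. Finally, $e^{-\lambda s}\bE^B_{y'}H(B_s,t-s)\ge H(y',t)$ by \eqref{FKH}.
\end{proof}

{\bf Proof of Theorem \ref{thm2} (i).} Lemmas \ref{mono} and \ref{harnack} give
\begin{equation}\label{flat}
\frac{H(x,t)}{\Theta(t)}\to1\quad(x>0),\qquad\frac{\sup_yH(y,t)}{\Theta(t)}\to1 .
\end{equation}
Apply \eqref{FKH} at the point $(1,t+s)$ over a time interval of length $s$. The integral of $\varphi$ tends to $0$ by Lemma \ref{mono}. Bounded convergence gives $\Theta(t+s)\sim e^{-\lambda s}\Theta(t)$, and (i) follows. \qed

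\medskip
For $t\ge2$, let $\Q_t$ be the probability measure with density $n_t^{-1}e^{-\rho B_t}1_{\{\tau_0>t\}}$ with respect to $\bP_1$. We also write $\Q_t[\cdot]$ for its expectation. By \eqref{kernel},
\[
n_t\sim\sqrt{2/\pi}\,\rho^{-2}t^{-3/2}.
\]
Put $Y_r:=B_{t-r}$ and $d(r):=\log(h(r)/\Theta(r))\ge0$. Formula \eqref{FKH} becomes
\begin{equation}\label{repI}
e^{-d(t)}=n_t\,\Q_t[e^{-I}],\qquad I:=\int_0^t\big[\varphi(u(Y_r,r))-\varphi(h(r))\big]\d r .
\end{equation}

\begin{lemma}\label{Qt}
Under $\Q_t$ the following hold.
\begin{enumerate}[(i)]
\item $Y_0$ has a density bounded by $Cye^{-\rho y}$, and $\Q_t[1/Y_r]\le C$ for all $r\le t$.
\item For fixed $N$, $(Y_r)_{r\le N}$ converges in total variation to $(R_r)_{r\le N}$, where $R$ is a Bessel process with initial law $\rho^2ye^{-\rho y}\d y$.
\item On an enlarged space there is a bridge $b$ in $\R^3$ from $0$ to $0$ of length $t$, independent of $Y_0$, such that the excursion $\be=|b|$ satisfies $|Y_r-\be_r|\le Y_0+1$ for all $r$.
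\end{enumerate}
\end{lemma}
\begin{proof}
For $r<t$ the density of $Y_r$ is $n_t^{-1}k_{t-r}(1,y)\bE_y[e^{-\rho B_r};\tau_0>r]$. For $r=0$ this is at most $Cye^{-\rho y}$. For $y\le1/2$, \eqref{kernel} bounds it by
\[
Cy\,t^{3/2}(1+t-r)^{-3/2}(1+r)^{-3/2}\le Cy .
\]
This proves (i).

The density of $(Y_r)_{r\le N}$ with respect to the law of $R$ is $k_{t-N}(Y_N,1)/(\rho^2Y_Nn_t)$, which tends to $1$. Scheff\'e's lemma gives (ii).

Given $Y_0$, the path $Y$ is the norm of a Brownian motion in $\R^3$ started at $(Y_0,0,0)$ and conditioned to be on the unit sphere at time $t$. That motion is the linear interpolation of its endpoints plus an independent bridge $b$. This gives (iii).
\end{proof}

We define $J$ by \eqref{defD} using this excursion. We shall compare $I$ with $J$. Let
\[
z(r):=-\log h(r),\qquad\Delta_r:=\log\frac{u(Y_r,r)}{h(r)} .
\]
Then $z'=\lambda+\varphi(h)$, and $\Delta_r\le\rho Y_r$ by Lemma \ref{mono}. The measure $\nu$ is the image of $\mu$ under $z$. So, by \eqref{mom}, condition \eqref{half} is equivalent to $\int\sqrt a\,\mu(\d a)<\infty$.

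Since $\varphi(u(Y_r,r))=\mu\{a:z(a)\ge z(r)-\Delta_r\}$, Fubini's theorem gives
\begin{equation}\label{fubini}
I=\int_0^\infty(\ell_a^+-\ell_a^-)\,\mu(\d a),
\end{equation}
where
\begin{align*}
\ell_a^+&=\Leb\{r\in(a,t]:z(r)-z(a)\le\Delta_r\},\\
\ell_a^-&=\Leb\{r\in[0,a\wedge t]:z(a)-z(r)<-\Delta_r\}.
\end{align*}
We have $\ell_a^+=0$ for $a\ge t$. The next two lemmas make precise the approximation $\ell_a^+\approx\rho\be_a/\lambda$.

\begin{lemma}\label{lower}
The function $D$ is increasing. For every $\sigma>1$ there is $C_\sigma$ such that, for $t\ge2$,
\[
d(t)\le\tfrac32\log t-\sigma\log\bE e^{-J}+C_\sigma\le\sigma D(t)+C_\sigma .
\]
\end{lemma}
\begin{proof}
On $[0,t]$, a bridge of length $t'>t$ is a bridge of length $t$ plus an independent linear path. By (F3), $\bE e^{-J}$ is nonincreasing in $t$. Hence $D$ is increasing.

Choose $\delta>0$ with $\sigma=\lambda/(\lambda-\rho\delta)$, and put $\xi_a^+=\sup_{a\le r\le t}(\be_r-\be_a-\delta(r-a))$. Every $r$ counted in $\ell_a^+$ satisfies
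\[
\lambda(r-a)\le\rho Y_r\le\rho\big(\be_a+\xi_a^++\delta(r-a)+Y_0+1\big).
\]
So \eqref{fubini} gives
\[
I\le\sigma J+\frac{\sigma\rho}\lambda\int_0^t(\xi_a^++Y_0+1)\,\mu(\d a).
\]
Let $\Q'$ be the probability measure proportional to $e^{-\sigma J}\Q_t$. The law of $Y_0$ is the same under $\Q'$ and $\Q_t$.

Given $\be_a=y$, the $\Q'$-law of $(\be_r)_{r\ge a}$ is that of a Bessel bridge from $y$ to $0$ weighted by a decreasing functional. By (F2), the weight can only lower the mean of $\xi_a^+$. The unweighted bridge is at most $y+|b'|$, where $b'$ is a bridge in $\R^3$ from $0$ to $0$ of length $t-a$. Therefore
\[
\Q'[\xi_a^+]\le\bE\sup_s(|b'_s|-\delta s)\le C,
\]
with $C$ depending only on $\delta$; see \eqref{incr} below. Two applications of Jensen's inequality give
\[
\Q_t[e^{-I}]=\bE[e^{-\sigma J}]\,\Q'[e^{-(I-\sigma J)}]\ge c\,\bE e^{-\sigma J}\ge c\,(\bE e^{-J})^\sigma .
\]
Now apply \eqref{repI}.
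\end{proof}

\begin{lemma}\label{key}
Let
\[
q=\frac{\lambda(\rho-2\eps)}{\rho(\lambda+(\rho+3)\eps)}\in(0,1),
\]
and let $\sigma\ge1$. For every sufficiently large $N$, depending on $\eps$ and $\sigma$, and all $t\ge N$,
\[
I\ge qJ-\frac3\lambda\int_N^\infty d_a\,\mu(\d a)-K,\qquad d_a:=\sup_{N\le r\le t}\big(d(r)-\eps|r-a|\big)^+,
\]
where $K\ge0$ and $\sup_{t\ge N}\Q_t[e^{\sigma K}]<\infty$.
\end{lemma}
\begin{proof}
Take $N\ge2$ so large that $\eps N\ge1$, $\varphi(h(N))\le\eps$, and Lemma \ref{harnack} applies at all times $r\ge N$. For such $r$ and $y\le\eps r$, Lemmas \ref{mono} and \ref{harnack} give $u(y,r)\ge ye^{(\rho-2\eps)y}\Theta(r)$. Since $u$ increases in $y$,
\begin{equation}\label{Dlow}
\Delta_r\ge(\rho-2\eps)(Y_r\wedge\eps r)-X_r-d(r)\quad(N\le r\le t),\qquad X_r:=\log^+\frac1{Y_r}.
\end{equation}
Define $O_a=\Leb\{r\le t:X_r\ge\eps|r-a|\}$ and, for $a\le t$,
\[
\xi_a=Y_0+1+\sup_{0\le r\le t}\big(|\be_r-\be_a|-\eps|r-a|\big).
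\]
Realizing $b_r$ as $W_r-rW_t/t$, we have
\begin{equation}\label{incr}
|b_r-b_a|-\eps|r-a|\le\Big(|W_r-W_a|-\frac\eps2|r-a|\Big)+\Big(|W_t|-\frac{\eps t}2\Big)^+ .
\end{equation}
The supremum over $r$ of the right side has an exponential tail, uniformly in $a$ and $t$. Together with Lemmas \ref{occ} and \ref{Qt}(i), this shows that $\Q_t[e^{c\xi_a}]$ and $\Q_t[e^{cO_a}]$ are bounded. The constants depend on $\eps$, but not on $a$, $t$ or $N$.

Let $N\le a\le t$ and $y_a=(\be_a-\xi_a)^+$. Taking $r=0$ and $r=t$ in the definition of $\xi_a$ gives $y_a\le\eps\min\{a,t-a\}$. Hence $Y_r\wedge\eps r\ge y_a-\eps(r-a)$ for $r\in[a,t]$. Outside a set of measure $O_a$, these $r$ satisfy
\[
\Delta_r\ge(\rho-2\eps)y_a-d_a-(\rho+2)\eps(r-a),
\]
by \eqref{Dlow}. Also $z(r)-z(a)\le(\lambda+\eps)(r-a)$, and $\rho y_a/\lambda\le t-a$. It follows that
\[
\ell_a^+\ge\frac{(\rho-2\eps)y_a-d_a}{\lambda+(\rho+3)\eps}-O_a\ge\frac{q\rho}\lambda(\be_a-\xi_a)-\frac{d_a}\lambda-O_a .
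\]

Now let $a\ge N$ be arbitrary. For $N\le r\le a\wedge t$ outside a set of measure $O_a$, \eqref{Dlow} gives $-\Delta_r\le d_a+2\eps(a-r)$. Since $z(a)-z(r)\ge\lambda(a-r)$ and $\eps\le\lambda/4$,
\[
\ell_a^-\le N+O_a+2d_a/\lambda .
\]
For $a<N$ we simply use $\ell_a^+\ge0$ and $\ell_a^-\le N$. By \eqref{fubini}, the asserted inequality holds with
\[
K=\varphi(1)\Big(N+\frac\rho\lambda\sup_{a\le N}\be_a\Big)+\int_N^\infty\Big(\frac\rho\lambda\xi_a1_{\{a\le t\}}+2O_a\Big)\mu(\d a).
\]
The first term has a Gaussian tail, uniformly in $t\ge N$. The second is controlled by \eqref{jensen} once $\mu([N,\infty))=\varphi(h(N))$ is small enough.
\end{proof}

{\bf Proof of Theorem \ref{thm2} (iii).} Since $D(t)\to\infty$, Lemma \ref{lower} gives $\limsup d(t)/D(t)\le1$. It also gives $d_a\le2D(t)+C$ for all $a$.

Apply Lemma \ref{key} with $\sigma=1/(1-q)$. By H\"older's inequality,
\[
\Q_t[e^{-I}]\le C\exp\Big\{\frac6\lambda\varphi(h(N))D(t)\Big\}(\bE e^{-J})^q .
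\]
By \eqref{repI}, $\liminf d(t)/D(t)\ge q-6\varphi(h(N))/\lambda$. Let $N\to\infty$, and then $\eps\to0$, so that $q\to1$. \qed

\medskip
{\bf Proof of Theorem \ref{thm2} (ii).} Fix $\eps$. Both halves of the proof use the bound
\begin{equation}\label{dlog}
d(r)\le\tfrac32\log r+C\qquad(r\ge2).
\end{equation}
It implies $d_a\le C_1\log(2+a)$, with $C_1$ independent of $N$ and $t$. It also implies $d_a=0$ for $a\ge2t$ when $t$ is large.

{\bf Step 1: sufficiency.} Assume that $\int\sqrt a\,\mu(\d a)<\infty$. Since $\bE\be_a\le\sqrt{3a}$, the mean of $J$ is bounded. So \eqref{dlog} follows from Lemma \ref{lower} and Jensen's inequality. Lemma \ref{key} with $\sigma=2$ then shows that $e^{-I}$ is bounded in $L^2(\Q_t)$.

For $r\ge N$, \eqref{Dlow} gives $|\Delta_r|\le\rho Y_r+X_r+d(r)$. Hence $\Q_t[\Delta_r^4]\le Cr^2$, by Lemma \ref{Qt}. Arguing as for \eqref{fubini}, we get for $N\le N'\le t$
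\begin{align*}
\Q_t\Big[\int_{N'}^t|\varphi(u(Y_r,r))-\varphi(h(r))|\d r\Big]
&\le\int\mu(\d a)\int_{N'}^t\Q_t(|\Delta_r|\ge\lambda|r-a|)\,\d r\\
&\le\int\mu(\d a)\int_{N'}^\infty\min\Big\{1,\frac{Cr^2}{(r-a)^4}\Big\}\d r .
\end{align*}
The last inner integral is at most $C\sqrt{1+a}$, and it tends to $0$ as $N'\to\infty$. So the left side tends to $0$ as $N'\to\infty$, uniformly in $t$.

By Lemma \ref{Qt}(ii), $I$ therefore converges in law to
\[
I_\infty=\int_0^\infty\big[\varphi(u(R_r,r))-\varphi(h(r))\big]\d r,
\]
and this integral converges absolutely almost surely. Uniform integrability and \eqref{repI} give
\[
\lim_{t\to\infty}\frac{t^{3/2}\Theta(t)}{h(t)}=\sqrt{\frac2\pi}\,\frac{\bE e^{-I_\infty}}{\rho^2}\in(0,\infty).
\]

{\bf Step 2: necessity.} Assume that $\int\sqrt a\,\mu(\d a)=\infty$, and suppose that $\liminf t^{3/2}\Theta(t)/h(t)>0$. Then \eqref{dlog} holds.

Since $\mu$ is finite, there is a sequence $t\to\infty$ along which $\mu([t/2,2t])\log t\le1$. Otherwise, summing over $t=4^n$ would give infinite mass. We work along this sequence. With $C_2=3C_1/\lambda$ and $C_3=2\lambda C_2/(q\rho)$, we have
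\[
\frac3\lambda\int_N^\infty d_a\,\mu(\d a)\le C+\frac q2J+K',
\]
where
\[
K':=\int_N^{t/2}C_2\log(2+a)1_{\{\be_a\le C_3\log(2+a)\}}\mu(\d a).
\]
The variable $\be_a$ has the law of $\sqrt{a(1-a/t)}\,|W_1|$. So for $a\le t/2$ the event in $K'$ has probability at most $C/(2+a)$. Take $N$ so large that $4C_2\varphi(h(N))\le1$. The first inequality in \eqref{jensen} then gives $\bE e^{4K'}\le1+C$. Lemma \ref{key} with $\sigma=4$ and H\"older's inequality yield
\[
\Q_t[e^{-I}]\le C(\bE e^{-qJ})^{1/2}.
\]

It remains to show that $J\to\infty$ in probability; the argument is that of Jeulin's lemma \cite{Jeu}. Put $S_t=\int_0^{t/2}\sqrt a\,\mu(\d a)$, which tends to infinity. If $J<\rho\delta S_t/(2\lambda)$, then
\[
\int_0^{t/2}1_{\{\be_a<\delta\sqrt a\}}\sqrt a\,\mu(\d a)\ge S_t/2 .
\]
By Markov's inequality, this has probability at most $2\bP(|W_1|\le\sqrt2\delta)$. As $\delta>0$ is arbitrary, $J\to\infty$ in probability. Thus $\Q_t[e^{-I}]\to0$ along our sequence. By \eqref{repI}, this contradicts \eqref{dlog}. \qed

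\medskip
{\bf Proof of Corollary \ref{airy}.} By \eqref{nu}, the density of $\nu$ is asymptotic to $\beta c_0w^{-1-\gamma}$. Since $z'(a)\to\lambda$, the density $\omega$ of $(\rho/\lambda)\mu$ satisfies
\[
\omega(a)\sim\rho\beta c_0(\lambda a)^{-1-\gamma}.
\]
Let $\mathcal A$ be the area under an excursion of length $1$. The formula of Darling and Louchard (see \cite{Jan}) states that
\[
\bE e^{-s\mathcal A}=\sqrt{2\pi}\,s\sum_{j\ge1}\exp\{-2^{-1/3}|a_j|s^{2/3}\},
\]
where the $a_j$ are the zeros of the Airy function. Hence
\begin{equation}\label{area}
-\log\bE e^{-s\mathcal A}\sim2^{-1/3}|a_1|s^{2/3}\qquad(s\to\infty).
\end{equation}

Fix $\vartheta>1$ and put $t_i=t\vartheta^{-i}$ for $0\le i\le n$, where $n=O(\log t)$ is the first index with $t_n\le\sqrt t$. The bridge $b$ is the linear interpolation of the points $b_{t_i}$ plus independent bridges on $[0,t_n]$ and on the intervals $[t_{i+1},t_i]$. Let $l_i=t_i-t_{i+1}$, and let $\omega_i^-$ and $\omega_i^+$ be the minimum and maximum of $\omega$ on $[t_{i+1},t_i]$. By (F3) and scaling,
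\[
\bE e^{-J}\le\prod_{i<n}\bE\exp\{-\omega_i^-l_i^{3/2}\mathcal A\}.
\]

For a lower bound, restrict to the event that $|b_{t_i}|\le1$ for all $i$. This event has probability at least $e^{-C\log^2t}$. On it, the linear interpolation contributes at most a constant to $J$. The bridge on $[0,t_n]$ contributes at most $Ct^{(1-2\gamma)/4}$ in mean. Using Jensen's inequality for that part,
\[
\bE e^{-J}\ge\exp\{-C\log^2t-Ct^{(1-2\gamma)/4}\}\prod_{i<n}\bE\exp\{-\omega_i^+l_i^{3/2}\mathcal A\}.
\]
Since $\gamma<1/2$, we have $\min_i\omega_i^-l_i^{3/2}\to\infty$. Apply \eqref{area} to both products and let $\vartheta\downarrow1$. This gives
\[
D(t)\sim2^{-1/3}|a_1|\int_1^t\omega(a)^{2/3}\d a .
\]
The corollary follows from Theorem \ref{thm2}(i) and (iii). \qed

\medskip
{\bf Proof of Corollary \ref{nec}.} By the many-to-one formula, $\E_x\widetilde Z_t((0,\infty))=e^{-\alpha t}\bP_x^{-\rho}(\tau_0>t)$.

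If $\rho\le0$, Section \ref{S3} shows that the ratio is equivalent to $\exp\{-\int_0^t\varphi(\theta(t-r))\d r\}$. We have $\theta(t-r)\le g(r)$ and $\theta(t-r)\to g(r)$. So the ratio converges to $\exp\{-\int_0^\infty\varphi(g(r))\d r\}$, which is positive exactly under \eqref{LlogL}.

If $\rho>0$, we may take $x=1$ by Theorem \ref{thm2}(i). Under \eqref{LlogL}, $e^{\lambda t}h(t)$ has a positive limit, and Theorem \ref{thm2}(ii) applies. In general the ratio equals $\Q_t[\exp\{-\int_0^t\varphi(u(Y_r,r))\d r\}]$. By Lemma \ref{Qt}(ii), its upper limit is at most
\[
\bE\exp\Big\{-\int_0^\infty\varphi(u(R_r,r))\d r\Big\}.
\]
Now $R_r\to\infty$, and $u(1,r)\ge e^{-Cr}$ for large $r$ by \eqref{FK}. So the last integral is almost surely infinite when \eqref{LlogL} fails. \qed

\section{Proofs of Theorems \ref{thm3} and \ref{thm4}}\label{S5}

In this section $m<1$. For fixed $t$, put
\[
U_s=u(B_s,t-s)1_{\{\tau_0>s\}},\qquad\mathcal E_s=\exp\Big\{-\int_0^s(\alpha+\varphi(U_r))\d r\Big\}.
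\]
By \eqref{FK}, $\mathcal E_sU_s/u(x,t)$ is a $\bP_x^{-\rho}$-martingale with mean $1$. Let $\widehat\bP_{x,t}$ be the measure with this density. Under it, given the path up to time $s$, the remaining path has law $\widehat\bP_{B_s,t-s}$. For Borel $F:(0,\infty)\to[0,1]$ define
\[
\mathcal R^F_t(x):=\E_x\Big[\prod_{y\in\widetilde Z_t}(1-F(y))\,\Big|\,\widetilde\zeta>t\Big]=1-\frac{u_F(x,t)}{u(x,t)} .
\]

\begin{lemma}\label{spine}
For all $F$, all $x>0$ and $0<N\le t$,
\[
\big|\mathcal R_t^F(x)-\widehat\bE_{x,t}\mathcal R_N^F(B_{t-N})\big|\le\varphi(g(N))/\alpha .
\]
\end{lemma}
\begin{proof}
Let $\eta(v)=\Phi'(v)-\Phi(v)/v\ge0$, with $\eta(0)=0$. The difference $u-u_F$ solves a linear equation with potential $(\Phi(u)-\Phi(u_F))/(u-u_F)$, read as $\Phi'(u)$ when $u=u_F$. By convexity, this potential lies between $\Phi(u)/u$ and $\Phi'(u)$. The Feynman--Kac formula gives
\[
\mathcal R_t^F(x)=\widehat\bE_{x,t}\big[\mathcal R^F_N(B_{t-N})e^{-S}\big],\qquad0\le S\le\int_0^{t-N}\eta(U_s)\d s .
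\]
It suffices to bound the mean of the last integral.

Under $\bP_x^{-\rho}$, $U_s-\int_0^s\Phi(U_r)\d r$ is a bounded continuous martingale. The function $\Psi(v)=v\varphi(v)=\Phi(v)-\alpha v$ is convex and $C^1$, and $\Psi'(v)-\Psi(v)/v=\eta(v)$. By the It\^o--Tanaka formula,
\[
\mathcal E_s\Psi(U_s)-\int_0^s\mathcal E_r\,\eta(U_r)\Phi(U_r)\d r
\]
is a submartingale. Use $\Phi(v)\ge\alpha v$ and divide by $u(x,t)$ to get
\[
\alpha\,\widehat\bE_{x,t}\int_0^{t-N}\eta(U_s)\d s\le\widehat\bE_{x,t}\varphi(U_{t-N})\le\varphi(g(N)).\qedhere
\]
\end{proof}

{\bf Proof of Theorem \ref{thm3}.} {\bf Step 1: $\rho\le0$.} Let $y_t=v\sqrt t-\rho t$, with $v>0$ if $\rho=0$ and $v\in\R$ if $\rho<0$. Take $F=1_{(y_t,\infty)}$. Then $\mathcal R_t^F(x)=\P_x(\widetilde M_t\le y_t\,|\,\widetilde\zeta>t)$.

By \eqref{L1}, the total variation distance between $\widehat\bP_{x,t}$ and $\bP_x^{-\rho}(\cdot\,|\,\tau_0>t)$ tends to $0$. So (F1) holds under $\widehat\bP_{x,t}$. For $y\ge1$, first moment bounds give
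\[
\mathcal R_N^F(y)\le\frac{\bP_y^{-\rho}(B_N\le y_t)}{u(1,N)},\qquad1-\mathcal R_N^F(y)\le\frac{\bP_y^{-\rho}(B_N>y_t)}{u(1,N)} .
\]
Hence $\mathcal R_N^F(B_{t-N})-1_{\{B_{t-N}\le y_t\}}\to0$ in probability. Let $t\to\infty$ and then $N\to\infty$ in Lemma \ref{spine}. This proves (i) and (ii).

{\bf Step 2: $\rho>0$.} Fix $N$. We first show that the law of $B_{t-N}$ under $\widehat\bP_{x,t}$ has a weak limit $\pi_N$ on $(0,\infty)$ that does not depend on $x$.

Let $\chi$ be bounded and nondecreasing. Put $\chi_t(x)=\widehat\bE_{x,t}\chi(B_{t-N})$ and $\underline\chi_t=\inf_x\chi_t(x)$. The TP$_2$ property in (F2) makes $\chi_t$ nondecreasing in $x$. The Markov property gives $\chi_{t+s}(y)=\widehat\bE_{y,t+s}\chi_t(B_s)$. So $\underline\chi_t$ is nondecreasing in $t$, and it converges.

By \eqref{FKH}, up to time $1$ the density of $\widehat\bP_{y,t+1}$ with respect to $\bP^B_y$ lies between
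\begin{equation}\label{dens}
e^{-\varphi(1)}\frac{H(B_1,t)}{\sup H(\cdot,t)}\qquad\text{and}\qquad\frac{\sup H(\cdot,t)}{H(y,t+1)} .
\end{equation}
By \eqref{flat}, there is $c_x>0$ such that $\widehat\bP_{y,t+1}(B_1\ge x)\ge c_x$ for all $y\le1$ and large $t$. Letting $y\downarrow0$ gives
\[
\underline\chi_{t+1}\ge\underline\chi_t+c_x(\chi_t(x)-\underline\chi_t).
\]
Hence $\chi_t(x)$ converges to $\lim\underline\chi_t$ for every $x$.

It is now enough to check tightness for $x=1$. The density of $\widehat\bP_{1,t}$ with respect to $\Q_t$ is proportional to the decreasing functional $e^{-I}$. By (F2), $\widehat\bP_{1,t}(B_{t-N}>y)\le\Q_t(Y_N>y)$. With Lemma \ref{Qt}(ii), this gives tightness at infinity. Near $0$, the Markov property, monotonicity in the starting point and the upper bound in \eqref{dens} give, for $t\ge N+1$,
\[
\widehat\bP_{1,t}(B_{t-N}\le\delta)\le\sup_{y\le1}\widehat\bP_{y,N+1}(B_1\le\delta)\le C_N\delta^3 .
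\]
So $\pi_N$ exists.

The function $\mathcal R_N^F$ is bounded and continuous. By Lemma \ref{spine}, all limit points of $\mathcal R_t^F(x)$ lie within $\varphi(g(N))/\alpha$ of $\int\mathcal R_N^F\d\pi_N$. Letting $N\to\infty$ shows that $\mathcal R_t^F(x)$ has a limit $\mathcal R^F_\infty$ independent of $x$.

The same estimate shows that $\mathcal R_\infty^{F_n}\to1$ whenever $F_n\downarrow0$ pointwise. The choices $F_n=1/n$ and $F_n=1_{(0,1/n)\cup(n,\infty)}$ give tightness of the conditioned $\widetilde Z_t$ among nonzero finite point measures on $(0,\infty)$. The limits $\mathcal R_\infty^F$ determine the Laplace functional of any limit point, and (iii) follows. \qed

\medskip
{\bf Proof of Theorem \ref{thm4}.} Put $v(x)=\P_x(\widetilde M>y)$ and $\bar v(x)=\P_x(M>y)$. As in \cite[Section 4, Step 1]{HRSZ}, conditioning on the first branching shows that both solve
\[
\tfrac12w''-\rho w'=\Phi(w),
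\]
on $(0,y)$ and $(-\infty,y)$ respectively. The boundary values are $v(0)=0$ and $v(y)=\bar v(y)=1$. As $y\to\infty$, $\bar v\to0$ locally uniformly. The Feynman--Kac formula and dominated convergence give
\[
\frac{\bar v(0)}{\bar v(x)}=\bE_0^{-\rho}e^{-\int_0^{\tau_x}(\alpha+\varphi(\bar v(B_s)))\d s}\longrightarrow\bE_0^{-\rho}e^{-\alpha\tau_x}=e^{-(\rho+\kappa)x}.
\]
The difference $\bar v-v$ solves a linear equation on $(0,y)$ with a potential $V$ satisfying $\alpha\le V\le\Phi'(\bar v)$. Since $\Phi'(0)=\alpha$,
\[
\frac{\bar v(x)-v(x)}{\bar v(0)}=\bE_x^{-\rho}\Big[e^{-\int_0^{\tau_0}V(B_s)\d s};\tau_0<\tau_y\Big]\longrightarrow\bE_x^{-\rho}e^{-\alpha\tau_0}=e^{(\rho-\kappa)x}.
\]
Therefore $v(x)/\bar v(0)\to e^{(\rho+\kappa)x}-e^{(\rho-\kappa)x}=2e^{\rho x}\sinh(\kappa x)$. \qed

\end{document}
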